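# Non-local Markovian symmetric forms on sequence spaces: the exact range of quasi-regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albeverio, Kagawa, Yahagi and Yoshida attached non-local forms $\mathcal E_{(\alpha)}$, $0<\alpha<2$, to a probability measure $\mu$ on a sequence space $S$, and proved quasi-regularity under tail conditions on $\mu$. We determine, for Banach sequence lattices $S$, exactly when such conditions can be dropped. For $\alpha\le1$, the form is strictly quasi-regular for every Radon probability measure if and only if $l^{1+\alpha}\subset S$. For $\alpha>1$ some hypothesis on $\mu$ is unavoidable, since the constants can be the only functions of finite energy. In this range we find the exact condition for the form to be finite on cylinder functions, and the exact condition for quasi-regularity under prescribed bounds on the conditional densities. The non-local stochastic quantization of the free field and of $\Phi^4_2$ is obtained for all $0<\alpha<2$. For the invariant measures of the dynamical $\Phi^4_3$ model on $\mathbb R^3$, all the forms are shown to vanish identically.

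**Key words.** Non-local Dirichlet forms, quasi-regularity, Banach sequence lattices, stochastic quantization, $\Phi^4_d$ fields

## 1. Introduction

Let $S\subset\mathbb R^{\mathbb N}$ be a Banach sequence lattice, for instance a weighted $l^p$ space with $1\le p\le\infty$, and let $\mu$ be a Radon probability measure on $S$. The form $\mathcal E_{(\alpha)}$ of [AKYY 21] resamples each coordinate from its conditional distribution, giving the weight $r^{-1-\alpha}$ to a jump of length $r$. Strict quasi-regularity of its closure yields an $S$-valued Hunt process with invariant measure $\mu$. Our main result, Theorem 3, consists of two equivalences.

1) Let $0<\alpha\le1$. The form is strictly quasi-regular for **every** $\mu$ if and only if $l^{1+\alpha}\subset S$. For the unweighted space $l^p$ this means $p\ge1+\alpha$.

2) Let $1<\alpha<2$, and consider the measures whose $i$-th conditional density is bounded by $L_i$ for each $i$, assuming there is at least one. The form is strictly quasi-regular for all of them if and only if $S$ contains every sequence $a$ with $\sum_iL_i^{1-\alpha}a_i^2<\infty$.

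As an application we return to the Euclidean fields of [AKYY 21]. There the $\Phi^4_2$ and $\Phi^4_3$ processes were constructed for $\alpha\le1$ in a Hilbert space $\mathcal H_{-3}$. We replace it by the smaller space $\mathcal H_{-1}$, and for the free field and $\Phi^4_2$ we cover all $0<\alpha<2$. For the $\Phi^4_3$ measures of [D,H,Y,Z 25] we show that each coordinate is almost surely determined by the others. The process then exists for every $\alpha$, but it does not move.

We briefly review the earlier work. Theorems 2 and 3 of [AKYY 21] give sufficient conditions for quasi-regularity on weighted $l^p$ spaces. They require $\mu$ to be carried by the dilates of one compact box, and they require certain weighted sums of tail probabilities to converge. The sequel [AKKYY 22] and the survey [AKKYY 23] use conditions of the same kind.

For gradient forms on a Banach space, no tail condition is needed when the tangent Hilbert space is continuously embedded ([R,S 92], [R,S 95], [M,R 92]). Statement 1) identifies $l^{1+\alpha}$ as the non-local counterpart of that Hilbert space. From these works we take the method of proving tightness of capacities by distance functions and Cesàro means. For jump forms on other infinite dimensional spaces see [Ren,W,W 24]. The device of estimating only the downward increments of a convex function comes from concentration of measure (cf. [Ledoux 97]).

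On the torus, Hairer proved that the $\Phi^4_3$ measure is singular with respect to its smooth translates ([Hairer 26]; see also [H,K,N 24]). The mechanism we use for $\Phi^4_3$, namely the logarithmic divergence in the cube of the mollified field, is his. We add a version on $\mathbb R^3$ and its consequence for $\mathcal E_{(\alpha)}$.

The contents are as follows. Section 2 defines the forms and states Theorem 1 on closability, which is proved in section 3. Section 4 gives a criterion for an individual measure (Theorem 2) and the two equivalences (Theorem 3). Section 5 treats the Hunt processes and the Euclidean fields. Section 6 records what is left open.

## 2. Markovian symmetric forms adapted to a measure

For $x\in\mathbb R^{\mathbb N}$ put $P_nx=(x_1,\dots,x_n,0,\dots)$ and $Q_nx=x-P_nx$. Absolute values, positive parts and inequalities between sequences are understood coordinatewise.

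Take a norm on the finitely supported sequences such that $|x|\le|y|$ implies $\|x\|\le\|y\|$, and extend it by $\|x\|=\sup_n\|P_nx\|$. By a *Banach sequence lattice* we mean the resulting Banach space
$$S=\{x:\|x\|<\infty\}.\tag{2.1}$$
The subspace $S_0=\{x:\|Q_nx\|\to0\}$ is closed and separable, and $\|Q_nx\|\to0$ uniformly on its compact subsets.

The spaces $l^p_{(\beta_i)}$ with $\beta_i>0$ are examples. Their norm is $(\sum_i\beta_i|x_i|^p)^{1/p}$ for $p<\infty$, in which case $S=S_0$, and $\sup_i\beta_i|x_i|$ for $p=\infty$. In Theorems 1 and 2 we also allow $S=\mathbb R^{\mathbb N}$ with the product topology.

Throughout, $\mu$ is a Radon probability measure on $S$. The Radon property is automatic for separable $S$, and it is necessary for quasi-regularity. It ensures that the coordinates generate the Borel $\sigma$-field up to null sets.

Let $\mu_i(x,dy)$ be the conditional distribution of $x_i$ given the other coordinates, and let $E_i$ be the corresponding conditional expectation. Write $x^{i,y}$ for $x$ with $x_i$ replaced by $y$. For $0<\alpha<2$ and measurable $u$ define
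$$J_i(dx,dy)=\frac{1_{\{y\ne x_i\}}}{|x_i-y|^{1+\alpha}}\,\mu_i(x,dy)\,\mu(dx),$$
$$\mathcal E^{(i)}(u)=\int\big(u(x)-u(x^{i,y})\big)^2\,dJ_i,\qquad \mathcal E(u)=\sum_i\mathcal E^{(i)}(u)\in[0,\infty].\tag{2.2}$$
Thus $\mathcal E(u)$, the *energy* of $u$, is the quantity $\mathcal E_{(\alpha)}(u,u)$ of [AKYY 21].

Under $\mu_i(x,dy)\mu(dx)$ the pair $(x,x^{i,y})$ is exchangeable, and both members have law $\mu$. Hence $\mathcal E(u)$ depends only on the $\mu$-class of $u$, and
$$\mathcal E^{(i)}(u)=2\int\big(u(x)-u(x^{i,y})\big)_+^2\,dJ_i.\tag{2.3}$$
By Fatou's lemma, $\mathcal E$ is lower semicontinuous for convergence in measure.

Let $\mathcal FC_0^\infty$ be the linear span of the functions $f(x_1,\dots,x_n)$ with $f\in C_0^\infty(\mathbb R^n)$, $n\in\mathbb N$. It is dense in $L^2(\mu)$. For $1<\alpha<2$ put
$$\kappa_i(x)=\int_{y\ne x_i}|x_i-y|^{1-\alpha}\,\mu_i(x,dy).$$
If $\mu_i(x,\cdot)$ has a density bounded by $L$ on $[x_i-r,x_i+r]$, then
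$$\kappa_i(x)\le\frac{2}{2-\alpha}\,L\,r^{2-\alpha}+r^{1-\alpha}.\tag{2.4}$$
If the bound $L$ holds on all of $\mathbb R$, the choice $r=1/L$ gives $\kappa_i(x)\le c_\alpha L^{\alpha-1}$.

**Theorem 1.**

i) *For $\alpha\le1$, $\mathcal E$ is finite on $\mathcal FC_0^\infty$. For $1<\alpha<2$, it is finite on $\mathcal FC_0^\infty$ if and only if*
$$\int_{\{|x_1|,\dots,|x_i|\le R\}}\kappa_i\,d\mu<\infty\qquad\text{for all } i\in\mathbb N,\ R>0.\tag{2.5}$$

ii) *Whenever $\mathcal E$ is finite on $\mathcal FC_0^\infty$, it is closable there. Its closure $(\mathcal E,\mathcal D)$ is a Dirichlet form, still given by (2.2).*

iii) *There is a measure $\mu$ such that, for every $1<\alpha<2$, all functions of finite energy are $\mu$-a.e. constant.*

*Remark 1.* The case $\alpha\le1$ and the argument for ii) are those of [AKYY 21], where locally bounded conditional densities are assumed for $\alpha>1$. A uniform local bound on an integral like $\kappa_i$ is proposed as a substitute in Remark 2 of [AKKYY 23]. Part iii) shows that no other choice of test functions can give a theory for all $\mu$ when $\alpha>1$.

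## 3. Proof of Theorem 1

**Proof of i).** Let $u=f(x_1,\dots,x_n)$, where $f$ is Lipschitz and supported in $[-R,R]^n$. Only the indices $i\le n$ contribute. The integrand in (2.2) vanishes unless $u(x)\ne0$ or $u(x^{i,y})\neq0$. Using exchangeability in the second case below, we get
$$\mathcal E^{(i)}(u)\le\begin{cases}\operatorname{Lip}(f)^{1+\alpha}\,(2\|f\|_\infty)^{1-\alpha},&\alpha\le1,\\[2pt] 2\operatorname{Lip}(f)^2\displaystyle\int_{\{|x_1|,\dots,|x_i|\le R\}}\kappa_i\,d\mu,&\alpha>1.\end{cases}\tag{3.1}$$
Conversely, let $\alpha>1$ and take $f\in C_0^\infty(\mathbb R^i)$ equal to $x_i$ on $[-R-1,R+1]^i$. Separating the jumps of length at most $1$ from the others, we see that the integral in (2.5) is at most $\mathcal E(u)+1$.

**Proof of ii).** By lower semicontinuity, (2.2) is a closed form on $\{u\in L^2(\mu):\mathcal E(u)<\infty\}$. This gives closability and the formula for the closure.

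Let $\varphi$ be smooth with $\varphi(0)=0$, and let $u_n=\sum_{k\le n}f_k(x_1,\dots,x_k)$ with $f_k\in C_0^\infty(\mathbb R^k)$. Then $\varphi(u_n)-\varphi(u_{n-1})\in C_0^\infty(\mathbb R^n)$, so $\varphi$ operates on $\mathcal FC_0^\infty$. If $|\varphi'|\le1$, then $\mathcal E(\varphi(u))\le\mathcal E(u)$. The closure is therefore a Dirichlet form (Proposition I-4.10 of [M,R 92]).

**Proof of iii).** Here and in section 4 we use the $C^1$ probability density
$$q(s)=\cos^2(\pi s/2)\,1_{[-1,1]}(s),\qquad q\le1,\qquad\int_{-1}^1\frac{(q')^2}{q}=\pi^2.\tag{3.2}$$
Put $\varepsilon_k=e^{-k^2}$ and $g_k(s)=(k\varepsilon_k)^{-1}\sum_{m\in\mathbb Z}q\big((s-m/k)/\varepsilon_k\big)$. The function $g_k$ has period $1/k$ and mean $1$. Under $\mu$, let $x_i=0$ for $i\ge3$, and let $(x_1,x_2)\in[0,1]^2$ have the density
$$\rho=\frac12+\sum_{k\ge1}2^{-k-2}\big(g_k(x_1-x_2)+g_k(x_1+x_2)\big).$$
Both marginals are uniform, so both conditional densities equal $\rho$.

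Let $\mathcal E(u)<\infty$. By truncation we may assume that $u$ is bounded. Since $\rho\ge\frac12$, almost every section $u(\cdot,x_2)$ lies in the Sobolev space $H^{\alpha/2}(0,1)$. It has a continuous version because $\alpha>1$. Fix $\chi\in C_0^\infty((0,1)^2)$ and write $g=g_k(x_1-x_2)$. By dominated convergence in $x_2$,
$$\sum_{i=1}^2\int u\,\partial_i(\chi g)\,dx=\int u\,(\partial_1\chi+\partial_2\chi)\,g\,dx\ \longrightarrow\ \int u\,(\partial_1\chi+\partial_2\chi)\,dx\tag{3.3}$$
as $k\to\infty$.

On a line parallel to the $i$-th axis, the support of $g$ consists of disjoint intervals $I$ of length $2\varepsilon_k$, with $\int_Ig=1/k$ and $\int_I\partial_i(\chi g)=0$. For large $k$, those which meet the support of $\chi$ lie inside the square. On each of them we may subtract from $u$ its $g$-weighted mean $u_I$. Since $g\le2^{k+2}\rho$,
$$\int_I(u-u_I)^2g=\frac k2\iint_{I\times I}(u(s)-u(t))^2g(s)g(t)\le Ck4^k\varepsilon_k^{1+\alpha}\iint_{I\times I}\frac{(u(s)-u(t))^2}{|s-t|^{1+\alpha}}\rho(s)\rho(t).$$
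Moreover $\int_{\{g>0\}}|\partial_i(\chi g)|^2/g\,dx\le C\varepsilon_k^{-2}$ by (3.2). By the Cauchy–Schwarz inequality, the left side of (3.3) is bounded in absolute value by
$$Ck^{1/2}2^k\varepsilon_k^{(\alpha-1)/2}\mathcal E(u)^{1/2},$$
which tends to $0$. Thus $(\partial_1+\partial_2)u=0$ in the sense of distributions. Using $g_k(x_1+x_2)$ instead gives $(\partial_1-\partial_2)u=0$. Hence $u$ is constant. ∎

## 4. Strict quasi-regularity

For $1<\alpha<2$ we shall use the following strengthening of (2.5), which holds in particular if every $\kappa_i$ is integrable:
$$\liminf_{M\to\infty}M^{-2}\int_{\{|x_i|\le M\}}\kappa_i\,d\mu<\infty\qquad\text{for all }i.\tag{4.1}$$
For a Banach sequence lattice $S$ and $I\subset\mathbb N$, define
$$\Lambda(x,I)=\begin{cases}\sup\{\|h\|^{1+\alpha}:\ \sum_i|h_i|^{1+\alpha}\le1\},&\alpha\le1,\\[2pt] \sup\{\|(\kappa_i(x)^{1/2}h_i)_i\|^2:\ \sum_ih_i^2\le1\},&\alpha>1,\end{cases}\tag{4.2}$$
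where $h$ runs over the sequences with finite support contained in $I$.

**Theorem 2.** *Let $0<\alpha<2$, and assume (4.1) if $\alpha>1$. Then $1\in\mathcal D$, and $(\mathcal E,\mathcal D)$ is strictly quasi-regular in each of the following cases.*

i) *$S$ is a Banach sequence lattice and $\int\Lambda(x,\mathbb N)\,\mu(dx)<\infty$.*

ii) *$S$ is a Banach sequence lattice, $\mu(S_0)=1$, and for some $a\in S_0$ with $a\ge0$,*
$$\int\Lambda\big(x,\{i:|x_i|>a_i\}\big)\,\mu(dx)<\infty.\tag{4.3}$$

iii) *$S=\mathbb R^{\mathbb N}$.*

*Remark 2.* We compare this with [AKYY 21]. If all $a_i>0$, then $\|h\|\le\|a\|\sup_i|h_i|/a_i$. For $\alpha\le1$, (4.3) therefore follows from
$$\sum_ia_i^{-1-\alpha}\mu(|x_i|>a_i)<\infty.$$
With $a_i=M_0(\beta_i\gamma_i)^{-1/p}$, or $a_i=M_0(\beta_i\gamma_i)^{-1}$ for $p=\infty$, this is their summability condition. So Theorem 2 contains their Theorem 2, and for $p<\infty$ their support condition is superfluous.

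For $\alpha>1$ and conditional densities bounded by $L_i$, (2.4) shows that it suffices to add the condition $\sum_iL_ia_i^{-\alpha}\mu(|x_i|>a_i)<\infty$. This covers their Theorem 3-i), ii) when the density bounds do not depend on the compact set. Finally, by (2.4), the hypothesis of their Theorem 3-iii) makes the integral of $\kappa_i$ over $\{M<|x_i|\le2M\}$ of order $O(M^2)$, and so implies (4.1).

We prepare two lemmas. Put $\mathcal E_1(u)=\mathcal E(u)+\|u\|_{L^2(\mu)}^2$, and for open $U\subset S$ let
$$\operatorname{Cap}(U)=\inf\{\mathcal E_1(u):u\in\mathcal D,\ u\ge1\text{ a.e. on }U\}.$$
We use the following facts from [M,R 92] (sections III-2 and IV-3, and Proposition V-2.15), valid when $1\in\mathcal D$. The capacity is countably subadditive. Increasing closed sets $D_m$ form a nest if and only if $\operatorname{Cap}(S\setminus D_m)\to0$. Quasi-regularity implies strict quasi-regularity.

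The functions in $\mathcal FC_0^\infty$ are continuous, and countably many of them separate points. So quasi-regularity is here equivalent to the existence of a nest of compact sets.

**Lemma 1.** *Let $u_n\in\mathcal D$ and $\sup_n\mathcal E(u_n)<\infty$.*

a) *If $u_n\to u$ in $L^2(\mu)$, then $u\in\mathcal D$, and the Cesàro means of a subsequence converge to $u$ with respect to $\mathcal E_1$.*

b) *If the $u_n$ are continuous, decrease pointwise, and tend to $0$ a.e., then $\operatorname{Cap}\{u_n>\varepsilon\}\to0$ for every $\varepsilon>0$.*

*Proof.* Part a) is Lemma I-2.12 of [M,R 92]. For b), let $w_m=m^{-1}\sum_{l\le m}u_{n_l}$ be the means given by a). For $n\ge n_m$ we have $u_n\le w_m$, so $\operatorname{Cap}\{u_n>\varepsilon\}\le\varepsilon^{-2}\mathcal E_1(w_m)$. The right side tends to $0$. ∎

The next estimate does not depend on the number of coordinates involved.

**Lemma 2.** *Let $B\subset\mathbb N$ be finite, and let $z,a\in S$ with $a\ge0$. Put*
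$$t(x)=(|x-z|-a)_+1_B,\qquad u(x)=1\wedge\|t(x)\|.$$
*Then $\mathcal E(u)\le2\int\Lambda(x,\operatorname{supp}t(x))\,\mu(dx)$.*

*Proof.* Let $d_i(y)=(u(x)-u(x^{i,y}))_+$. By (2.3) it suffices to show, for fixed $x$, that
$$\sum_i\int_{y\ne x_i}\frac{d_i(y)^2}{|x_i-y|^{1+\alpha}}\,\mu_i(x,dy)\le\Lambda(x,\operatorname{supp}t(x)).\tag{4.4}$$
Write $t=t(x)$. We may assume $t\ne0$. By the Hahn–Banach theorem and the monotonicity of the norm, there is a sequence $\ell$ such that
$$\ell\ge0,\qquad\operatorname{supp}\ell\subset\operatorname{supp}t,\qquad\sum_i\ell_it_i=\|t\|,\qquad\sum_i\ell_i|h_i|\le\|h\|\ \text{ for all }h.\tag{4.5}$$

The sequence $t'=t(x^{i,y})$ differs from $t$ only at the index $i$. Hence
$$\|t\|-\|t'\|\le\ell_i(t_i-t_i')\le\ell_i\min(t_i,|x_i-y|).$$
If $d_i(y)>0$, then $\|t'\|<\|t\|$, and so $1\wedge\|t'\|\ge\|t'\|\,u(x)/\|t\|$. It follows that
$$d_i(y)\le\frac{u(x)}{\|t\|}\,\ell_i\min(t_i,|x_i-y|)\le\min\big(w_i,\ \ell_i|x_i-y|\big),$$
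where $w_i=\ell_it_i/\|t\|$ and $\sum_iw_i=1$.

Let $\alpha\le1$. By Hölder's inequality, the left side of (4.4) is at most
$$\sum_iw_i^{1-\alpha}\ell_i^{1+\alpha}\le\Big(\sum_i\ell_i^{(1+\alpha)/\alpha}\Big)^\alpha.$$
The exponent $(1+\alpha)/\alpha$ is conjugate to $1+\alpha$, so (4.4) follows from (4.5) by duality.

Let $\alpha>1$. The left side of (4.4) is at most
$$\sum_i\ell_i^2\kappa_i(x)=\sup_{\sum h_i^2\le1}\Big(\sum_i\ell_i\kappa_i(x)^{1/2}h_i\Big)^2,$$
and (4.5) again gives (4.4). ∎

**Proof of Theorem 2.**

*Step 1: cylinder functions.* A compactly supported Lipschitz function of $x_1,\dots,x_n$ belongs to $\mathcal D$, by mollification, (3.1) and Lemma 1-a).

Let $\chi_{i,M}(x)=(1-|x_i|/M)_+$. Its energy is at most $M^{-1-\alpha}$ if $\alpha\le1$. If $\alpha>1$, it is at most $2M^{-2}\int_{\{|x_i|\le M\}}\kappa_i\,d\mu$, by (2.3). So for each $i$ these energies are bounded along some sequence $M_{i,m}\uparrow\infty$.

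Let $u$ be a bounded Lipschitz function of $x_1,\dots,x_n$ with finite energy. The functions $u\prod_{i\le n}\chi_{i,M_{i,m}}$ belong to $\mathcal D$ and converge to $u$ in $L^2(\mu)$. Their energies are bounded, because
$$\mathcal E(vw)^{1/2}\le\|v\|_\infty\mathcal E(w)^{1/2}+\|w\|_\infty\mathcal E(v)^{1/2}.$$
Hence $u\in\mathcal D$. In particular $1\in\mathcal D$, and Lemma 1-b) applied to $1-\chi_{i,M_{i,m}}$ gives
$$\lim_{M\to\infty}\operatorname{Cap}\{|x_i|>M\}=0\qquad\text{for every }i.\tag{4.6}$$
Products of compact intervals are compact in $\mathbb R^{\mathbb N}$. So (4.6) and subadditivity prove iii).

*Step 2: tails.* In case i), put $a=0$ and let $(z^k)$ be dense in the support of $\mu$, which is separable. In case ii), put $z^k=0$ for all $k$. Define the Lipschitz functions
$$u_{n,k}(x)=1\wedge\|Q_n(|x-z^k|-a)_+\|,\qquad u_k=\inf_nu_{n,k},\qquad v_K=\min_{k\le K}u_k.$$
Apply Lemma 2 with $B=\{n+1,\dots,N\}$ and let $N\to\infty$. By Step 1 and Lemma 1-a), the $u_{n,k}$ belong to $\mathcal D$ and have uniformly bounded energies. Hence $u_k\in\mathcal D$ and $v_K\in\mathcal D$.

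Changing one coordinate does not affect $u_k$ or $v_K$, so both have energy zero. Also $u_{n,k}-u_k\downarrow0$ as $n\to\infty$, and $v_K\downarrow0$ a.e. as $K\to\infty$. Lemma 1-b) applies to both sequences.

*Step 3: compact sets.* Let $0<\varepsilon<\frac12$. Using Step 2 and (4.6), choose first $K$, then $n$, then $M$, so that $\|Q_na\|\le\varepsilon$ and the open set
$$U_\varepsilon=\{v_K>\varepsilon\}\cup\bigcup_{k\le K}\{u_{n,k}-u_k>\varepsilon\}\cup\bigcup_{i\le n}\{|x_i|>M\}$$
has capacity at most $\varepsilon$.

If $x\notin U_\varepsilon$, then $u_{n,k}(x)\le2\varepsilon<1$ for some $k\le K$, and so $\|Q_n(x-z^k)\|\le3\varepsilon$. Thus $x$ lies within $3\varepsilon$ of the compact set $\bigcup_{k\le K}([-M,M]^n+Q_nz^k)$. The increasing closed sets
$$D_m=S\setminus\bigcup_{j\ge m}U_{2^{-j}},\qquad m\ge2,$$
are therefore totally bounded, hence compact. They satisfy $\operatorname{Cap}(S\setminus D_m)\le2^{1-m}$. ∎

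We come to the main theorem. For a sequence $L=(L_i)$ of positive numbers, let $\mathcal M(L)$ be the set of Radon probability measures on $S$ such that, for every $i$ and $\mu$-a.e. $x$, the measure $\mu_i(x,\cdot)$ has a density bounded by $L_i$.

**Theorem 3.** *Let $S$ be a Banach sequence lattice.*

i) *Let $0<\alpha\le1$. Then $(\mathcal E,\mathcal D)$ is strictly quasi-regular for every Radon probability measure on $S$ if and only if*
$$l^{1+\alpha}\subset S.\tag{4.7}$$

ii) *Let $1<\alpha<2$ and $\mathcal M(L)\neq\emptyset$. Then $(\mathcal E,\mathcal D)$ is strictly quasi-regular for every $\mu\in\mathcal M(L)$ if and only if*
$$\Big\{a\in\mathbb R^{\mathbb N}:\ \sum_iL_i^{1-\alpha}a_i^2<\infty\Big\}\subset S.\tag{4.8}$$

*If the condition fails, then in either case the class contains a measure with bounded conditional densities for which no nonzero function of finite energy vanishes outside a compact set. For this measure the form is not quasi-regular.*

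*Remark 3.* For $S=l^p_{(\beta_i)}$, put $w_i=\beta_i^{1/p}$ if $p<\infty$ and $w_i=\beta_i$ if $p=\infty$. By Hölder's inequality and its converse, (4.7) and (4.8) read respectively
$$(w_i)\in l^r\ \text{ with }\ \frac1r=\Big(\frac1p-\frac1{1+\alpha}\Big)_+,\qquad\quad\big(w_iL_i^{(\alpha-1)/2}\big)\in l^r\ \text{ with }\ \frac1r=\Big(\frac1p-\frac12\Big)_+.$$

Both necessity statements come from one construction. In it, far-out blocks of coordinates are rarely large, but they become large very quickly.

**Lemma 3.** *Let $0<\alpha<2$ and let $\sigma\in S_0$ have positive entries. Suppose that $\sum_i\sigma_i^{\alpha-1}a_i^2<\infty$ for some sequence $a\notin S$. Then there is $\mu\in\mathcal M((1/\sigma_i))$ for which every function of finite energy vanishing outside a compact set is zero a.e.*

*Proof.* We may assume $a\ge0$. First, $\liminf_j\sigma_j=0$. Otherwise $a_i\le C\sigma_i^{(1-\alpha)/2}\le C'\sigma_i$, which would give $a\in S$.

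*Construction of $\mu$.* We choose inductively finite sets $B_k$ and indices $j_k$ with $B_1<j_1<B_2<j_2<\cdots$, and sequences $b^k\ge0$ supported in $B_k\cup\{j_k\}$.

Since $\|Q_na\|=\infty$ for all $n$, we can choose $B_k$, and take $b^k$ on $B_k$ to be a multiple of $a$, so that
$$\|b^k1_{B_k}\|=1,\qquad\sum_{i\in B_k}\sigma_i^{\alpha-1}(b_i^k)^2\le8^{-k}.\tag{4.9}$$
Put $T_k=\max_{i\in B_k}b_i^k/\sigma_i$. Then choose $j_k$ with
$$T_k^2\big((T_k+2)\sigma_{j_k}\big)^{1+\alpha}\le8^{-k},\tag{4.10}$$
and set $b^k_{j_k}=T_k\sigma_{j_k}$.

Take independent random variables $\xi_i$ and $\theta_k$. Each $\xi_i$ has the density $q$ of (3.2), and $\theta_k$ has the law $(1-2^{-k})\delta_0+2^{-k}1_{[0,1]}(t)\,dt$. Let $\mu$ be the law of
$$X=(\sigma_i\xi_i)_i+\sum_k\theta_kb^k.$$
Almost surely only finitely many $\theta_k$ are nonzero, so $\mu(S_0)=1$. Each $\mu_i(x,\cdot)$ is a mixture of translates of the law of $\sigma_i\xi_i$, so its density is at most $1/\sigma_i$.

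*Conditional variances.* The coordinate $X_{j_k}=\sigma_{j_k}(T_k\theta_k+\xi_{j_k})$ lies in a fixed interval of length $d_{j_k}=(T_k+2)\sigma_{j_k}$. Its value confines $\theta_k$ to an interval of length $2/T_k$. It therefore confines each $X_i$, $i\in B_k$, to an interval of length $d_i=4\sigma_i$. Thus, for bounded $u$ and $i\in B_k\cup\{j_k\}$,
$$\|u-E_iu\|_{L^2(\mu)}^2=\frac12\iint\big(u(x)-u(x^{i,y})\big)^2\mu_i(x,dy)\mu(dx)\le d_i^{1+\alpha}\mathcal E^{(i)}(u).\tag{4.11}$$
By (4.9) and (4.10),
$$\sum_{i\in B_k\cup\{j_k\}}(b_i^k/\sigma_i)^2d_i^{1+\alpha}\le65\cdot8^{-k}.\tag{4.12}$$

*Moving a block.* Let $0\le u\le1$ have finite energy. Let $F_k(t)=E[u(X)\mid\theta_k=t]$, defined for every $t\in[0,1]$ by substituting $t$ for $\theta_k$. Differentiating the density $\prod_i\sigma_i^{-1}q((x_i-tb_i^k)/\sigma_i)$ of the $k$-th block shows that $F_k\in C^1$, with
$$F_k'(t)=-\sum_{i\in B_k\cup\{j_k\}}\frac{b_i^k}{\sigma_i}\,E\Big[(u-E_iu)(X)\,\frac{q'}{q}(\xi_i)\ \Big|\ \theta_k=t\Big].$$
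Subtracting $E_iu$ changes nothing here, because $(E_iu)(X)$ does not involve $\xi_i$ and $(q'/q)(\xi_i)$ has mean zero. By (3.2), (4.11), (4.12) and the Cauchy–Schwarz inequality,
$$|F_k(1)-F_k(0)|\le2^kE|F_k'(\theta_k)|\le2^k\pi\sum_i\frac{b_i^k}{\sigma_i}\|u-E_iu\|_{L^2(\mu)}\le\pi\sqrt{65}\;2^{-k/2}\,\mathcal E(u)^{1/2}.\tag{4.13}$$

*Conclusion.* Let $v$ have finite energy and vanish a.e. outside a compact set $K$. We may assume that $K\subset S_0$ and that $u=1\wedge|v|$ vanishes everywhere outside $K$.

If $\theta_k=1$, then $\|X1_{B_k}\|\ge1-\|\sigma1_{B_k}\|$, and this lower bound tends to $1$. On the other hand $\sup_{x\in K}\|x1_{B_k}\|\to0$. So $F_k(1)=0$ for large $k$, and (4.13) gives $F_k(0)\to0$. Therefore
$$\int u\,d\mu\le F_k(0)+2^{-k}\to0,$$
and $v=0$ a.e. ∎

**Proof of Theorem 3.**

*Sufficiency.* By the closed graph theorem, the inclusions (4.7) and (4.8) are continuous. In case ii) we have $\kappa_i\le c_\alpha L_i^{\alpha-1}$, which also gives (4.1). In both cases $\Lambda(\cdot,\mathbb N)$ is thus bounded, and Theorem 2-i) applies.

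*Necessity in i).* Suppose that some element of $l^{1+\alpha}$ is not in $S$. Rescaling successive finite blocks of it, we obtain disjointly supported sequences $c^k$ with
$$\|c^k\|=k,\qquad\sum_i|c_i^k|^{1+\alpha}\le2^{-k}.$$
Put $a=\sum_kc^k$ and $\sigma=\sigma'+\sum_kk^{-3}|c^k|$, where $\sigma'\in S_0$ has positive entries. Then $a\notin S$ and $\sigma\in S_0$. Since $\alpha\le1$,
$$\sum_i\sigma_i^{\alpha-1}a_i^2\le\sum_kk^{3(1-\alpha)}2^{-k}<\infty.$$
So Lemma 3 applies.

*Necessity in ii).* By Lemma 3 it suffices to show that $\sigma=(1/L_i)$ belongs to $S_0$. Suppose not. Then there are $s>0$ and disjoint finite sets $B_k$, $k\in\mathbb N$, with $\|\sigma1_{B_k}\|\ge s$.

Let $\mu\in\mathcal M(L)$ and $z\in S$. Take $\ell$ as in (4.5) for $t=\sigma1_{B_k}$, and put
$$W=\|t\|^{-1}\sum_{i\in B_k}\ell_i\sigma_i\,1_{\{|x_i-z_i|>\sigma_i/4\}}\in[0,1].$$
Given the coordinates outside $B_k$, the density bounds show that $W$ has mean at least $\frac12$. Hence $W\ge\frac14$ with conditional probability at least $\frac13$, and in that event $\|(x-z)1_{B_k}\|\ge s/16$.

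Conditioning successively, we get $\mu(\|x-z\|<s/16)\le(2/3)^k$ for every $k$. So all open balls of radius $s/16$ are null. This is impossible for a Radon probability measure. ∎

## 5. Associated Markov processes and stochastic quantization

Theorem V-2.13 of [M,R 92] associates a Hunt process with every strictly quasi-regular Dirichlet form. Here $1\in\mathcal D$ and $\mathcal E(1)=0$, so the symmetric semigroup preserves the constants and the measure $\mu$. This gives the following.

**Theorem 4.** *Under the hypotheses of Theorem 2 there is an $S$-valued Hunt process properly associated with $(\mathcal E,\mathcal D)$, with invariant measure $\mu$. In particular this holds for every $\mu$ if $\alpha\le1$ and (4.7) holds, and for every $\mu\in\mathcal M(L)$ if $\alpha>1$ and (4.8) holds.*

For fields on $\mathbb R^d$ we use the coordinates of section 5 of [AKYY 21]. Let
$$H=(1+|x|^2)^{\frac{d+1}2}(1-\Delta)^{\frac{d+1}2}(1+|x|^2)^{\frac{d+1}2}.$$
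The operator $H^{-1}$ has an orthonormal eigenbasis $(\varphi_i)$ in $L^2(\mathbb R^d)$, with eigenvalues $0<\lambda_i\le1$ and $\sum_i\lambda_i^2<\infty$. Iterating $\varphi_i=\lambda_i^{-1}H^{-1}\varphi_i$ shows that $\varphi_i$ is a Schwartz function.

Let $\mathcal H_{-n}$ be the completion of $L^2(\mathbb R^d)$ for the norm $\|H^{-n}\phi\|_{L^2}$. The coordinates $x_i=\langle\phi,\varphi_i\rangle$ identify it with $l^2_{(\lambda_i^{2n})}$. This space contains $l^2$. So for $\alpha\le1$, Theorem 4 applies to *every* Borel probability measure on $\mathcal H_{-n}$, with $\mathcal H_{-n}$ itself as state space.

### Example 1. (The free fields and the lattice limits)

Example 2 of [AKYY 21] considers $d=2,3$ and small $\lambda\ge0$. Its measure $\nu$ is a limit of the Gibbs measures on $\epsilon\mathbb Z^d$ with action, after a rescaling of $\lambda$,
$$\mathcal A(\phi)=\epsilon^d\sum_x\Big(\frac12|\nabla_\epsilon\phi(x)|^2+\frac{a_\epsilon}2\phi(x)^2+\frac\lambda4\phi(x)^4\Big).$$
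The volume tends to infinity first, and then $\epsilon\to0$ along a subsequence. Moments and finite dimensional distributions converge.

Let $S^{(\epsilon)}$ be the infinite volume two point function and $D^{(\epsilon)}$ the free one. We use the following bounds of [B,F,S 83], quoted as (5.44) and (5.45) in [AKYY 21]:
$$\sup_\epsilon\|S^{(\epsilon)}-D^{(\epsilon)}\|_\infty<\infty,\qquad\sup_\epsilon\ \epsilon^d\sum_x|S^{(\epsilon)}(x)|<\infty.\tag{5.1}$$
For $d=2$ the counterterm is that of Wick ordering, $a_\epsilon=-3\lambda D^{(\epsilon)}(0)+O(1)$.

**Theorem 5.** *Let $\nu$ be the massive free field on $\mathbb R^d$, $d\ge1$, or the above $\Phi^4_2$ measure. For every $0<\alpha<2$, the form $(\mathcal E,\mathcal D)$ is nonzero and strictly quasi-regular on $\mathcal H_{-1}$. For the above $\Phi^4_3$ measure and $0<\alpha\le1$, it is strictly quasi-regular on $\mathcal H_{-1}$.*

*Proof.* In all cases $\int\langle\phi,f\rangle^2d\nu\le C\|f\|_{L^2}^2$. For the lattice limits this follows from (5.1) and Young's inequality. Since $\sum_i\lambda_i^2<\infty$, we get $\nu(\mathcal H_{-1})=1$. This gives strict quasi-regularity for $\alpha\le1$.

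For the free field and $\Phi^4_2$ we claim that
$$\Big|\int\partial_hF\,d\nu\Big|\le C\|h\|_{W^{1,2}}\|F\|_{L^2(\nu)}\tag{5.2}$$
for Schwartz functions $h$ and $F=g(x_1,\dots,x_n)$, $g\in C_b^\infty(\mathbb R^n)$. For the free field this is Gaussian integration by parts.

For $\Phi^4_2$ we may assume $h\in C_0^\infty$, by density. On a finite lattice, integration by parts gives $E[\partial_hF]=E[F\,\partial_h\mathcal A]$ and
$$E[(\partial_h\mathcal A)^2]=E[\partial_h^2\mathcal A]=\epsilon^2\sum_x\Big(|\nabla_\epsilon h(x)|^2+\big(a_\epsilon+3\lambda E[\phi(x)^2]\big)h(x)^2\Big).$$
In infinite volume the coefficient of $h(x)^2$ becomes $a_\epsilon+3\lambda S^{(\epsilon)}(0)$, which is bounded by (5.1). The Cauchy–Schwarz inequality and passage to the limit give (5.2).

We have $\|\varphi_i\|_{W^{1,2}}^2\le C(H\varphi_i,\varphi_i)_{L^2}=C/\lambda_i$. So (5.2) provides $b_i\in L^2(\nu)$ with
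$$\int\partial_{\varphi_i}F\,d\nu=-\int Fb_i\,d\nu,\qquad\|b_i\|_{L^2(\nu)}^2\le C/\lambda_i.$$
Test this with products of a function of $x_i$ and a function of the other coordinates. It follows that almost every conditional distribution $\mu_i(x,dy)$ has the distributional derivative $b_i(x^{i,y})\mu_i(x,dy)$. It therefore has a density bounded by $L_i(x)=E_i|b_i|(x)$. In particular $\mathcal E\ne0$.

For $\alpha>1$ we obtain $\kappa_i\le c_\alpha L_i^{\alpha-1}\le c_\alpha(1+L_i)$, so (4.1) holds. Moreover,
$$\Lambda(x,\mathbb N)=\sup_i\lambda_i^2\kappa_i(x)\le c_\alpha\Big(1+\Big(\sum_i\lambda_i^4L_i(x)^2\Big)^{1/2}\Big).$$
This is integrable, because $\sum_i\lambda_i^4\|b_i\|_{L^2(\nu)}^2\le C\sum_i\lambda_i^3<\infty$. Theorem 2-i) applies. ∎

### Example 2. (Degeneracy for the $\Phi^4_3$ field)

Let $\lambda>0$, and consider the renormalized equation
$$(\partial_t+1-\Delta)\Phi=-\lambda\Phi^3+\xi$$
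on $\mathbb R^3$, with $\xi$ a space-time white noise. By [D,H,Y,Z 25] (Theorem 1.2 and section 2.1), it defines a Markov process on the Hölder–Besov space $\mathcal C^{-1/2-\eta}$ with weight $(1+|x|^2)^{-\eta/2}$, where $\eta=10^{-4}$. This space embeds in $\mathcal H_{-1}$. Every infinite volume limit point of the $\Phi^4_3$ measures on tori is invariant, and for small $\lambda$ the invariant measure is unique.

The same results show that the solution is the reconstruction of a modelled distribution solving the abstract equation of [Hairer 14]. We state what this gives at a fixed time. Put $K_t=e^{-t(1-\Delta)}$ and $G=\frac12(1-\Delta)^{-1}$. Let $X$ be the stationary solution of the linear equation, whose covariance is $K_{|t-s|}G$, and let
$$Y_n=\int_0^\infty K_t\,{:}X^n{:}(-t)\,dt,\qquad n=2,3.$$
Start the process at time $-1$ from an invariant measure $\nu$. Then $\phi=\Phi(0)$ has law $\nu$, and $\phi=X(0)+v$. Almost surely $v$ is locally Hölder of order $\frac13$, and
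$$v(y)-v(x)=-\lambda\big(Y_3(y)-Y_3(x)\big)-3\lambda v(x)\big(Y_2(y)-Y_2(x)\big)+v'(x)\cdot(y-x)+O(|y-x|^\gamma)\tag{5.3}$$
locally uniformly, for some $\gamma>1$ and some function $v'$. This is the standard local expansion of the solution (section 9 of [Hairer 14]; it is written out in section 2.3 of [Mo,We 20]).

Fix an even function $\zeta\in C_0^\infty(\mathbb R^3)$ with $\zeta\ge0$ and $\int\zeta^3=1$. For $0<\delta\le1$ put $\zeta_\delta=\delta^{-3}\zeta(\cdot/\delta)$ and $\varrho_\delta=-\delta^2\Delta\zeta_\delta$.

**Theorem 6.** *Let $\lambda>0$ and let $\nu$ be any invariant probability measure of the above process.*

i) *For each $\psi\in C_0^\infty(\mathbb R^3)$ there is a sequence $\delta_j\downarrow0$ such that, for $\nu$-a.e. $\phi$,*
$$\lim_{n\to\infty}\frac1{n^2}\sum_{j\le n^2}\int\psi\,(\varrho_{\delta_j}*\phi)^3\,dx=-\frac{3\lambda}2\,\langle\phi,\psi\rangle.\tag{5.4}$$

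ii) *For every $i$, the conditional distribution of $x_i$ given the other coordinates is $\nu$-a.s. a Dirac mass. Consequently, for every $0<\alpha<2$, $\mathcal E$ is the zero form on $\mathcal D=L^2(\nu)$. It is strictly quasi-regular on $\mathcal H_{-1}$, and its Hunt process started from $\nu$ has constant paths.*

**Proof of i).** Put $A=\varrho_\delta*X(0)$, $V=\varrho_\delta*v$ and $B_n=\varrho_\delta*Y_n$. We expand $(A+V)^3$ and show that the right side of (5.4) comes from the term $3\,{:}A^2{:}\,V$.

*Step 1: Gaussian bounds.* We have
$$G\varrho_\delta=\tfrac12\delta^2\big(\zeta_\delta-(1-\Delta)^{-1}\zeta_\delta\big).\tag{5.5}$$
Hence $\|G\varrho_\delta\|_{L^1}\le C\delta^2$. The covariance $\Gamma_{\delta,\delta'}=\varrho_\delta*G\varrho_{\delta'}$ of the fields $A$ at two scales therefore satisfies
$$\|\Gamma_{\delta,\delta'}\|_{L^p}\le C\delta'^2\delta^{-3+3/p},\qquad1\le p\le\infty.\tag{5.6}$$
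In particular $s_\delta=E[A(0)^2]\le C/\delta$. The variables $N_\delta=\langle{:}A^3{:},\psi\rangle$ satisfy
$$|E[N_\delta N_{\delta'}]|\le6\|\psi\|_{L^2}^2\|\Gamma_{\delta,\delta'}\|_{L^3}^3\le C(\delta'/\delta)^6,\qquad\delta'\le\delta.\tag{5.7}$$

With $\omega(k)=1+|k|^2$, the spectral density of $Y_n$ is a constant multiple of
$$\frac1{\omega(k)}\int_{k_1+\dots+k_n=k}\frac{dk_1\cdots dk_{n-1}}{\big(\omega(k)+\sum_j\omega(k_j)\big)\prod_j\omega(k_j)}.$$
Use $\omega(k)\ge|k|^2$ and $\omega(k)+\sum_j\omega(k_j)\ge|k|\prod_j|k_j|^{1/n}$. For $n=2,3$, the $n$-fold convolution of $|k|^{-2-1/n}$ on $\mathbb R^3$ is a finite multiple of $|k|^{n-4}$. So the spectral density is at most $C|k|^{n-7}$. Since $\hat\varrho_\delta(k)=|\delta k|^2\hat\zeta(\delta k)$, we obtain
$$E[B_n(0)^2]\le C\delta^{4-n}.\tag{5.8}$$

*Step 2: the products ${:}A^2{:}\,B_n$.* The product formula for multiple Wiener integrals gives
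$$\big({:}A^2{:}\,B_n\big)(x)=n(n-1)\int_0^\infty\!\!\int m_\delta(t,y)\,X^{n-2}(-t,x-y)\,dy\,dt+R_n(x),\tag{5.9}$$
where
$$m_\delta(t,\cdot)=(K_t\varrho_\delta)\,(K_tG\varrho_\delta)^2=-\tfrac23\,\partial_t(K_tG\varrho_\delta)^3.$$
The remainder $R_n$ consists of the two terms in which at least one factor $A$ is not contracted.

Each of these is a multiple Wiener integral with a kernel $f_x\otimes g_x$. Here $f_x$ is the kernel of $A(x)$, and $\|g_x\|^2\le Cs_\delta E[B_n(0)^2]\le C\delta^{3-n}$ by (5.8). Symmetrization does not increase norms, and $(f_x,f_y)=\Gamma_{\delta,\delta}(x-y)$. So (5.6) with $p=1$ and $p=\infty$ gives
$$E[\langle R_n,h\rangle^2]\le C\delta^{5-n}\|h\|_{L^2}^2,\qquad E[R_2(x)^2]\le C,\tag{5.10}$$
for deterministic $h$.

It follows that $\langle R_2,v\psi\rangle\to0$ in probability as $\delta\to0$, although $v$ is random. Indeed, approximate $v\psi$ in $L^2(\operatorname{supp}\psi)$, in probability, by random functions taking finitely many values. The first bound in (5.10) handles these, and the second controls the error uniformly in $\delta$.

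The kernel of $(1-\Delta)^{-1}$ is square integrable, so $\|(1-\Delta)^{-1}\zeta_\delta\|_{L^3}\le C\delta^{-1/2}$ by Young's inequality. Thus (5.5) gives
$$\iint m_\delta=\frac23\int(G\varrho_\delta)^3\longrightarrow\frac1{12}.$$
It also gives $\|K_tG\varrho_\delta\|_\infty\le C\delta^2(\delta^2+t)^{-3/2}$, and hence
$$|m_\delta(t,\cdot)|\le C\delta^4(\delta^2+t)^{-3}K_t|\varrho_\delta|.$$
So $|m_\delta|$ has bounded mass, which concentrates at $(t,y)=(0,0)$.

The map $(t,y)\mapsto\langle X(-t),\psi(\cdot+y)\rangle$ is bounded and continuous in mean square. We conclude from (5.9) that, in probability,
$$\langle{:}A^2{:}\,B_3,\psi\rangle\to\tfrac12\langle X(0),\psi\rangle,\qquad\langle{:}A^2{:}\,B_2,v\psi\rangle\to\tfrac16\langle v,\psi\rangle.\tag{5.11}$$

*Step 3: the cube.* We have
$$(\varrho_\delta*\phi)^3={:}A^3{:}+3\,{:}A^2{:}\,V+3AV^2+V^3+3s_\delta\,\varrho_\delta*\phi.$$
The kernel $\varrho_\delta$ annihilates affine functions. Hence, almost surely and uniformly on $\operatorname{supp}\psi$, we have $V=O(\delta^{1/3})$ and, by (5.3),
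$$V=-\lambda B_3-3\lambda vB_2+O(\delta^\gamma).$$

Tested against $\psi$, the last three terms of the cube are of order $\delta^{1/6}$, $\delta$ and $\delta$ in probability. For the last one we used $\varrho_\delta*\psi=-\delta^2\zeta_\delta*\Delta\psi$. The product of ${:}A^2{:}$ with the error $O(\delta^\gamma)$ is of order $\delta^{\gamma-1}$. By (5.11),
$$\langle(\varrho_\delta*\phi)^3,\psi\rangle-N_\delta\ \longrightarrow\ -\tfrac{3\lambda}2\langle X(0),\psi\rangle-\tfrac{9\lambda}6\langle v,\psi\rangle=-\tfrac{3\lambda}2\langle\phi,\psi\rangle$$
in probability.

Choose $\delta_j$ with $\delta_{j+1}\le\delta_j/2$ along which this convergence is almost sure. By (5.7), the second moment of $n^{-2}\sum_{j\le n^2}N_{\delta_j}$ is $O(n^{-2})$. This is summable, so these averages tend to $0$ almost surely. This proves (5.4).

**Proof of ii).** Fix $i$ and choose $\psi$ with $\langle\varphi_i,\psi\rangle\ne0$. Let $\Omega$ be a Borel set of full $\nu$-measure whose elements satisfy (5.4) and belong locally to $\mathcal C^{-3/4}$. For $\phi\in\Omega$ we have, on $\operatorname{supp}\psi$,
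$$\varrho_\delta*\phi=O(\delta^{-3/4}),\qquad\varrho_\delta*\varphi_i=O(\delta^2).$$
So replacing $\phi$ by $\phi+t\varphi_i$ changes $\int\psi(\varrho_\delta*\phi)^3$ only by $O(\delta^{1/2})$. The left side of (5.4) is unchanged, while the right side changes unless $t=0$. Thus $\Omega$ meets each line in the direction $\varphi_i$ at most once.

Both $x$ and $x^{i,y}$ belong to $\Omega$ almost surely, so $y=x_i$ almost surely. Hence $J_i=0$ for every $i$, and $\mathcal E=0$. Strict quasi-regularity follows from Theorem 2-i), since $l^2\subset S$ and $\kappa_i=0$. The semigroup is the identity, so the right continuous paths of the process are almost surely constant. ∎

## 6. Future developments

Two questions are not settled here. First, Theorem 3 is exact for classes of measures. For a single measure on a space where (4.7) or (4.8) fails, Theorem 2 gives only a sufficient condition. An explicit necessary and sufficient one would already be of interest for Gaussian measures.

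Second, Theorem 6 is proved for the invariant measures of the $\Phi^4_3$ dynamic. We expect the small coupling lattice limit of Example 1 to be one of them, after matching parameters, but we have not proved this identification. For the measures of Theorem 6, a non-trivial non-local stochastic quantization must use moves other than shifts along the directions $\varphi_i$.
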